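\documentclass[twoside]{article}
\usepackage{a4wide,amsmath,amssymb,mathptmx,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}\newcommand{\HH}{\mathbb H}\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}\newcommand{\MM}{\mathbb M}\newcommand{\VV}{\mathbb V}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\End}{End}
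\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Char}{Char}

\begin{document}

\title{On algebraic Chern classes of flat vector bundles\\ of rank three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langer proved that the discriminant of a rank $2$ flat bundle on a smooth complex projective variety is torsion in the Chow group if the bundle deforms to one whose monodromy contains $\SL(2)$. In the rigid case he assumes a case of the Bloch--Beilinson conjecture. We extend this theorem to rank $3$, unconditionally in the non-rigid case. We also show that it fails in every rank $r\ge5$, and in every rank $r\ge 4$ on quasi-projective varieties. This disproves a conjecture of Langer.
\end{abstract}

\section*{Introduction}

Let $(V,\nabla)$ be a flat vector bundle of rank $r$ on a smooth complex projective variety $X$. Reznikov \cite{Re} proved that its Chern classes of degree $\ge2$ are torsion in Deligne cohomology. In the Chow ring this fails already for sums of flat line bundles (see \cite{Iy} and \cite[Example 2.11]{La}). Langer \cite{La} showed that large monodromy changes the picture for the characteristic classes of the associated $\PGL(r)$-bundle, i.e., for polynomials in the higher discriminants $\Delta_i(V)$, $i\ge2$.

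He considers irreducible families in which the geometric monodromy group of one member contains $\SL(r,\CC)$. For $r=2$ he proves that $\Delta_2$ is torsion of bounded order throughout the family, assuming in the rigid case the Bloch--Beilinson conjecture for certain Shimura varieties \cite[Theorem 0.1]{La}. For non-rigid families of any rank he proves the same for the classes of degree $r$ \cite[Theorem 0.2]{La}. He also conjectures, with some reservations, that all $\Delta_i$ with $i\ge 2$ are torsion for every Lie irreducible local system with quasi-unipotent monodromy at infinity \cite[Conjecture 2.14]{La}. Our first result extends his rank $2$ theorem to rank $3$.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective variety, $S$ an irreducible complex variety, and $(V,\nabla)$ a rank $3$ bundle with a relative integrable connection on $X\times S/S$. Suppose that the geometric monodromy group of $(V_{s_0},\nabla_{s_0})$ contains $\SL(3,\CC)$ for some $s_0\in S(\CC)$, and that one of the following holds:
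\begin{enumerate}
\item $(V_{s_0},\nabla_{s_0})$ is not projectively rigid;
\item the Bloch--Beilinson conjecture is true.
\end{enumerate}
Then there is an integer $N>0$ such that for all $s\in S(\CC)$
$$N\cdot\bigl(3c_2(V_s)-c_1^2(V_s)\bigr)=0\ \text{ in }\CH^2(X)\qquad\text{and}\qquad N\cdot\Delta_3(V_s)=0\ \text{ in }\CH^3(X).$$
\end{theorem}

The main point is the unconditional statement about $\CH^2$ in case 1; the statement about $\Delta_3$ in this case is Langer's. Non-rigid Zariski dense representations of rank $2$ come from curves \cite{CS}, so their discriminant vanishes for dimension reasons. In rank $3$ Zuo's factorization theorem \cite{Zu} only gives a surface, and one has to show that a certain zero-cycle is rationally trivial. Rigid \emph{integral} representations of rank $3$ were treated in \cite[Proposition 2.22]{La}, using \cite{LS} and the Bloch--Beilinson conjecture for Shimura varieties only. By \cite{EG} this covers the cohomologically rigid ones. For the remaining rigid representations we use the general conjecture.

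Our second result shows that the rank can be raised by at most one more.

\begin{theorem}\label{main2}
For every $r\ge5$ there are a smooth complex projective variety $X$ and a flat bundle $(V,\nabla)$ of rank $r$ on $X$, not projectively rigid and with geometric monodromy group containing $\SL(r,\CC)$, such that every product $\prod_j\Delta_{i_j}(V)$ with $i_j\ge2$ and
$$\textstyle\sum_j i_j\le (r+1)/3$$
has infinite order in $\CH^*(X)$. If $X$ is allowed to be quasi-projective, with $\nabla$ regular and quasi-unipotent at infinity, the same holds for every $r\ge4$ with the bound $(r+2)/3$.
\end{theorem}

So \cite[Conjecture 2.14]{La} is false in every rank $r\ge4$, and the degree $r$ in \cite[Theorem 0.2]{La} cannot be replaced by any degree $\le(r+1)/3$. We do not settle the case of rank $4$ on projective varieties, and we do not remove the conjectural hypothesis in the rigid case, even in rank $2$.

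\medskip

Both theorems involve the cohomology of a family of punctured curves twisted by a varying character, a construction that goes back to Simpson \cite{Si1}. Curves of genus at least $2$ give Theorem \ref{main2}. For Theorem \ref{main} we show that a non-rigid counterexample would have to arise in this way from an elliptic curve. An $\ell$-adic argument and the Grothendieck--Riemann--Roch theorem then show that its second Chern class is torsion after all. The last step uses a theorem from the recent preprint \cite{IS} of Iyer and Simpson.

Section 1 collects the results that we use and contains the Riemann--Roch computation. Theorem \ref{main} is proved in Section 2 and Theorem \ref{main2} in Section 3.

\subsection*{Notation}

As in \cite{La}, the classes $\Delta_i(V)\in\CH^i(X)$ are defined by
$$\log\ch(V)=\log r+\sum_{i\ge1}\frac{(-1)^{i+1}}{i!\,r^i}\Delta_i(V),$$
so that $\Delta_2=2rc_2-(r-1)c_1^2$. For $i\ge2$ they are unchanged by tensoring with a line bundle. A flat bundle is \emph{projectively rigid} if it defines an isolated point of the $\PGL(r)$-character variety. By the \emph{Bloch--Beilinson conjecture} we mean injectivity of $\CH^i(Y)_\QQ\to H^{2i}_{\mathcal D}(Y_\CC,\QQ(i))$ for smooth projective $Y$ over $\bar\QQ$. An \emph{alteration} is a proper, surjective, generically finite map of smooth varieties. Pull-back by an alteration is injective on rational Chow groups.

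\section{Preliminaries}

\subsection{Cycles in families}

The following is standard (see \cite[Appendix to Lecture 1]{Bl} and the proof of \cite[Theorem 2.10]{La}).

\begin{lemma}\label{spread}
Let $X$ and $S$ be smooth irreducible varieties and $z\in\CH^i(X\times S)$. Suppose that the set of $s\in S(\CC)$ with $z_s$ torsion is not contained in a countable union of proper closed subsets. Then there are $N>0$ and a dense open $S^\circ\subset S$ such that $Nz=0$ on $X\times S^\circ$, and $Nz_s=0$ for every $s\in S(\CC)$.
\end{lemma}

Applying this to resolutions of Simpson's framed moduli spaces, we may also use it for Chern classes on an irreducible component of the de Rham moduli space.

\subsection{Moduli spaces}\label{moduli}

Let $X$ be smooth and projective, and let $M_B$, $M_{DR}$, $M_{Dol}$ be its reduced Betti, de Rham and Dolbeault moduli spaces for $\SL(3)$. We use the following results of Simpson \cite{Si0,Si2,Si3}.

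The space $M_B$ is affine, analytically isomorphic to $M_{DR}$ and homeomorphic to $M_{Dol}$, functorially in $X$. The Hitchin map on $M_{Dol}$ is proper. The moduli space of $\lambda$-connections $\lambda:M_{Hod}\to\mathbb A^1$ has fibres $M_{Dol}$ over $0$ and $M_{DR}$ over $1$. It carries a $\GG_m$-action in which every point has a limit as $t\to0$. The map $\lambda$ is topologically trivial, and it is a product \'etale locally on $M_{Hod}$ \cite[Theorem 9.1]{Si3}. Thus an irreducible component $T$ has incarnations $T_B$, $T_{DR}$, $T_{Dol}$ and $T_{Hod}$.

\begin{lemma}\label{symplectic}
Suppose that $T$ contains a stable point. Then $\dim T=2g$ is even, and the fibres of the Hitchin map on $T_{Dol}$ have dimension $\le g$. The stable locus of $T_{Dol}$ embeds into a manifold with an exact holomorphic $2$-form $\sigma$ of weight $1$. There is a $\GG_m$-stable smooth open subset $T^\circ$ of this locus, with complement of codimension $\ge2$ in $T_{Dol}$, on which $\sigma$ is symplectic.
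\end{lemma}

\begin{proof}
(Cf.\ \cite{Fj}.) Let $C\subset X$ be a smooth curve cut out by very ample divisors. As $\pi_1(C)\to\pi_1(X)$ is onto, restriction embeds $T$ into the moduli space of $C$, and it is an immersion on the stable locus. The moduli space of $C$ is stratified, by the type of the decomposition into stable summands, into hyperk\"ahler manifolds. On these the Betti and Dolbeault complex structures anticommute. A subset of a stratum that is algebraic for both structures has the same smooth locus for both, and this locus is a hyperk\"ahler submanifold.

Applying this repeatedly, we stratify $T_{Dol}$ by $\GG_m$-stable symplectic manifolds. They have even dimension, and we let $T^\circ$ be the open one. The symplectic form $\sigma$ on the stable locus of $M_{Dol}(C)$ has weight $1$, so it is exact. The nilpotent cone is isotropic in every stratum \cite{Lau1}. Hence the fibre over $0$ has dimension $\le g$, and by semicontinuity so have all fibres.
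\end{proof}

\subsection{Twisted cohomology of an elliptic curve}\label{twisted}

Let $X$ be smooth and projective, $E$ an elliptic curve, and $p_1,\dots,p_n:X\to E$ morphisms whose graphs $\Gamma_i$ are disjoint over a dense open $U\subset X$. Let $j:\cU\hookrightarrow U\times E$ be the complement of the graphs and $\pi:U\times E\to U$ the projection. For a local system $\KK$ on $\cU$ and $\chi\in\Char(E)=\mathrm{Hom}(\pi_1(E),\CC^*)$ we set
$$\VV_\chi(\KK)=R^1\pi_*\,j_*(\KK\otimes\chi).$$
Let $\tau_i$ be the monodromy of $\KK$ around $\Gamma_i$. The image $\phi_i$ of $\tau_i-1$ is a local system on the punctured normal bundle $U\times\GG_m$ of $\Gamma_i$. We call $\KK$ \emph{admissible} if it is irreducible and all $\phi_i$ have rank $1$. In that case $R^0\pi_*$ and $R^2\pi_*$ of $j_*(\KK\otimes\chi)$ vanish for all $\chi$.

We need two facts about Deligne's canonical extension of a local system with unipotent monodromy at infinity.
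\begin{enumerate}
\item[(a)] On a smooth projective compactification with simple normal crossing boundary, its classes $\ch_i$, $i\ge2$, vanish in rational Deligne cohomology \cite[Corollary 1.5]{IS}.
\item[(b)] For a semistable family of pointed curves over a smooth base, degenerating over a normal crossing divisor, the relative logarithmic de Rham cohomology of the canonical extension is the canonical extension of the higher direct image from the open part \cite[\S6]{IKN}.
\end{enumerate}
The next computation follows the method of Mumford and of Esnault--Viehweg \cite{EV}.

\begin{proposition}\label{RR}
Let $\KK$ be admissible and quasi-unipotent at infinity, with all $\phi_i$ of finite order. If $\VV_\chi(\KK)$ is the restriction of a flat bundle $V$ on $X$, then $\ch_2(V)=0$ in $\CH^2(X)_\QQ$.
\end{proposition}

\begin{proof}
Choose a Galois \'etale cover of $\cU$, with group $G$, on which the monodromy group of $\KK$ is neat, so that its local monodromies are unipotent. We shrink $U$ and alter $X$. By stable reduction for maps to $E$, the cover then extends to a semistable family of (possibly disconnected) pointed curves $f:\cC\to X$, with a $G$-action and a map $q:\cC\to E$. The group $G$ acts freely outside the locus $\Sigma$ of nodes and marked points. Let $\cK$ be the canonical extension of $\KK\otimes\chi$ to $\cC$, let $\omega$ be the relative logarithmic dualizing sheaf, and put $w=c_1(\omega)$.

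Let $\bar V$ be the canonical extension of $R^1\pi_*Rj_*(\KK\otimes\chi)$. By (b) its class in $K_0(X)$ is the $G$-invariant part of $Rf_*(\cK\otimes(\omega-1))$. The line bundle $\omega$ descends to $\cC/G$ and is torsion on $\Sigma$, so $\omega-1$ kills rational classes supported on $\Sigma$ or on its image. Away from $\Sigma$, the direct image of $\cK$ on $\cC/G$ has rationally the class of $|G|$ copies of its invariant part. Hence $|G|\,[\bar V]=Rf_*(\cK\otimes(\omega-1))$ in $K_0(X)_\QQ$. The relative Todd class equals $w/(e^w-1)$ away from $\Sigma$, so Riemann--Roch gives
$$|G|\ch_2(\bar V)=f_*(\ch_2(\cK)\cdot w).$$

We represent $w$ by the divisor of $q^*dz$, where $dz$ is a non-zero $1$-form on $E$. It consists of vertical components and of marked sections, the sections over each $\Gamma_i$ having total multiplicity $|G|$. A vertical component $D'$ maps onto a divisor $D\subset X$. Choose resolutions $\tilde D'\to\tilde D$. The push-forward of $\ch_2(\cK)|_{\tilde D'}$ lies in $\CH^1(\tilde D)_\QQ$ and has trivial Deligne class by (a), so it is zero. Thus only the sections contribute.

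Let $s$ be a marked section over $\Gamma_i$. Then $s^*\cK$ is the restriction to the zero section of the canonical extension of the nearby cycles, viewed on the normal bundle of $s$. The nearby cycles are an extension of $Q_i=\mathrm{coker}(\tau_i-1)$, which is a local system on $U$, by $\phi_i\otimes p_i^*\chi$. The latter has rational first Chern class pulled back from the curve $E$, so its $\ch_2$ vanishes. Therefore $\ch_2(\bar V)=\sum_i\ch_2(\bar Q_i)$, where $\bar Q_i$ is the canonical extension of $Q_i$. We conclude by the exact sequence
$$0\to\VV_\chi(\KK)\to R^1\pi_*Rj_*(\KK\otimes\chi)\to\textstyle\bigoplus_iQ_i\to0$$
and the exactness of canonical extension.
\end{proof}

\subsection{The Fourier--Mukai transform}\label{FM}

Degree zero line bundles with $\lambda$-connection on $E$ are parametrized by the total space $W_E$ of the non-split extension $0\to\cO\to W_E\xrightarrow{\lambda}\cO\to0$ on $\Pic^0(E)$. The fibre $E^\natural=\lambda^{-1}(1)$ is analytically isomorphic to $\Char(E)$. The universal $\lambda$-connection transforms $\GG_m$-equivariant coherent sheaves on $W_E$ into bounded complexes of coherent graded modules over the Rees algebra of $\mathcal D_E$ \cite{PR}. This works over any base and commutes with derived restriction to $\lambda=0$ and $\lambda=1$. At $\lambda=0$ it is Mukai's transform, relative to $H^0(E,\Omega^1_E)$. At $\lambda=1$ it is the equivalence of Laumon and Rothstein \cite{Lau2,Ro}, whose inverse sends $\cM$ to the family $\chi\mapsto R\Gamma_{DR}(E,\cM\otimes\chi)$. We suppress shifts and the inversion of $E$.

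\subsection{Galois conjugates}\label{galois}

Let $\LL$ be a complex local system on a smooth variety defined over a finitely generated field $k\subset\CC$. For a suitable isomorphism $\CC\simeq\bar\QQ_\ell$ it is an \'etale local system, so it has conjugates $\LL^s$ for $s\in\Gal(\bar k/k)$. By \cite{De} there is a Frobenius element $\Phi\in\Gal(\bar k/k)$ with no root of unity among its eigenvalues on $\QQ_\ell(1)$ and on the first cohomology of finitely many given smooth varieties.

Suppose that $\LL$ is fixed by a positive power of $\Phi$. Taking $\ell$-adic logarithms of the eigenvalues of local monodromy shows that $\LL$ is quasi-unipotent at infinity (Grothendieck's argument). If $\LL$ has rank $1$, its logarithm is an invariant class in $H^1$, so $\LL$ has finite order (cf.\ \cite[1.3.4]{De}).

\section{Chern classes of rank $3$ flat vector bundles}

Most of this section is occupied by the proof of the following theorem.

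\begin{theorem}\label{component}
Let $X$ be smooth and projective, and let $T$ be an irreducible component of its $\SL(3)$-moduli space. If $T$ has positive dimension and contains a Zariski dense representation, then $c_2(V)$ is torsion in $\CH^2(X)$ for every $(V,\nabla)\in T_{DR}$.
\end{theorem}

Until the end of Subsection \ref{arith} we assume that $T$ is a counterexample, of dimension $2g$. Call a point of $T$ \emph{good} if its monodromy is Zariski dense and $c_2$ of its flat bundle has infinite order. Zariski density is an open condition \cite[Proposition 8.2]{AB}. So by Lemma \ref{spread} the good points are dense in the classical topology.

Let $\tilde T$ be the normalization of $T_{Dol}$ and $h:\tilde T\to B$ the Stein factorization of the Hitchin map. Then $B$ is a normal affine cone with vertex $0$, and $\dim B\ge g$.

\subsection{Spectral forms}

For $b\in B$ let $Y_b\subset T^*X$ be the reduced spectral cover. Choose an alteration $\nu:X_b\to X$ with maps $\iota_1,\iota_2,\iota_3:X_b\to Y_b$ over $X$ that list the eigenvalues of the Higgs field. Pulling back the tautological form gives holomorphic $1$-forms $\omega_1,\omega_2,\omega_3$ on $X_b$ with sum zero. The next lemma is a variant of the Lefschetz-type arguments in \cite{CS,Zu}.

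\begin{lemma}\label{gluing}
Let $b$ be the image of a good point. Let $\eta_1,\eta_2,\eta_3$ be holomorphic $1$-forms on $X_b$, not all zero, with sum zero. Suppose that $\eta_i-\eta_j$ restricts to zero on every subvariety on which $\iota_i=\iota_j$. Then $\eta_1\wedge\eta_2\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\eta_1\wedge\eta_2=0$. After renumbering, $\eta_1-\eta_2$ and $\eta_1-\eta_3$ are non-zero, and so $\iota_1\ne\iota_2,\iota_3$. Let $D$ be the union of the divisors on which $\iota_1=\iota_2$ or $\iota_1=\iota_3$. Then $\eta_1-\eta_2$ restricts to zero on all of $D$. This is clear if the two forms are proportional over $\CC$. Otherwise, by the Castelnuovo--de Franchis theorem, they are pulled back by one fibration over a curve, and $D$ lies in its fibres. So the components of $D$ generate a proper abelian subvariety of the Albanese variety of $X_b$. Dividing by it, we get a non-constant map $a$ from $X_b$ to an abelian variety such that $a(D)$ is finite.

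Let $(F,\theta)$ and $\rho$ be the pull-backs to $X_b$ of the good Higgs bundle and of its representation. The projector onto the first eigenspace of $\theta$ is regular on $X_b\setminus D$ by Hartogs' theorem. Hence $\rho$ is reducible on every smooth projective subvariety disjoint from $D$.

If $\dim a(X_b)\ge2$, the preimage of a general hyperplane section is such a subvariety. Its fundamental group surjects onto $\pi_1(X_b)$ \cite[Theorem 1.1]{FL}, a contradiction. If $\dim a(X_b)=1$, take a general fibre of the Stein factorization of $a$. Its monodromy group is reducible and normal in $\SL(3)$, hence central. So the adjoint representation factors through an orbicurve, and after an alteration the corresponding flat bundle is pulled back from a curve. Then $c_2$ is torsion, again a contradiction.
\end{proof}

Taking $\eta_i=\omega_i$ we see that $\omega_1\wedge\omega_2\ne0$ for general $b$. In particular the $\omega_i$ are then distinct. Let $\HH_b\subset H^1(X_b,\QQ)^3$ consist of the triples $(\iota_i^*\alpha)_i$ with $\alpha\in H^1(Y_b,\QQ)$ and $\sum\iota_i^*\alpha=0$. This is a sub-Hodge structure, and the non-zero elements of $\HH_b^{1,0}$ satisfy the condition of Lemma \ref{gluing}. The tautological form is a cocycle in the de Rham complex of a smooth projective hypercovering of $Y_b$, so $\omega=(\omega_i)\in\HH_b^{1,0}$. Over a connected smooth \'etale open $B'\to B$ we can choose the $X_b$ in a smooth family, so that the $\HH_b$ form a variation of Hodge structure.

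\begin{lemma}\label{free}
We have $\omega_1\wedge\omega_2\ne0$ for every $b\ne0$, and $\GG_m$ acts freely on $B\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\kappa$ on $X$ and let $d=\dim X$. For $\eta\in\HH_b^{1,0}$ put
$$Q_1(\eta)=\frac{\sqrt{-1}}{\deg\nu}\int_{X_b}\sum_i\eta_i\wedge\bar\eta_i\wedge\nu^*\kappa^{d-1},\qquad
Q_2(\eta)=\frac1{\deg\nu}\int_{X_b}\eta_1\wedge\eta_2\wedge\bar\eta_1\wedge\bar\eta_2\wedge\nu^*\kappa^{d-2}.$$
Over $B'$ both are given by flat tensors of Hodge type, and $Q_1$ is a polarization. So both are parallel for the Chern connection of $Q_1$ on $\HH^{1,0}$. Hence the minimum $c$ of $Q_2/Q_1^2$ on $\HH^{1,0}_b\setminus\{0\}$ does not depend on $b\in B'$. It is positive by Lemma \ref{gluing}.

Now $Q_1(\omega)$ and $Q_2(\omega)$ are integrals over $X$ of continuous symmetric functions of the eigenvalues, so they are continuous on all of $B$. Thus $Q_2(\omega)\ge cQ_1(\omega)^2>0$ for every $b\ne0$. Finally, if $tb=b\neq 0$ with $t\ne1$, then multiplication by $t$ permutes the $\omega_i$. They are then multiples of a single form, which is impossible.
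\end{proof}

\subsection{The Hitchin fibration}

A Higgs bundle $F$ over $b$ is a coherent sheaf on $T^*X$ supported on $Y_b$. Tensoring this sheaf over $\CC$ with a unitary rank $1$ local system $\MM$ on $Y_b$ gives a Higgs bundle $F_\MM$. Let $\Theta_b$ be the identity component of the group of all $\MM$ for which $\bigotimes\iota_i^*\MM$ is trivial. This compact torus preserves determinants, topological Chern classes and degrees of Higgs subsheaves. So it acts, by holomorphic maps, on the stable part of the Hitchin fibre. It multiplies the $i$-th eigenline of $\nu^*F$ by $\iota_i^*\MM$.

\begin{lemma}\label{fibre}
We have $\dim B=g$. A general fibre of $h$ is a Lagrangian abelian variety consisting of stable points, and $\Theta_b$ acts on it transitively.
\end{lemma}

\begin{proof}
The Gauss--Manin derivative of $[\omega]$ along a tangent vector $v$ of $B'$ is represented by the contraction of $(d\omega_i)$ with a lift of $v$. This is a triple of holomorphic forms. Where $\nu$ is \'etale it is the derivative of the eigenvalues along $v$. So $T_bB$ injects into $\HH_b^{1,0}$ for general $b$.

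Looking at eigenlines, we see that the $\Theta_b$-orbit of a general point of $T_{Dol}$ is a compact manifold of real dimension at least $\dim_\QQ\HH_b\ge2\dim B\ge2g$. By analytic continuation it lies in one irreducible component of the Hitchin fibre of $T_{Dol}$, which has complex dimension at most $g$. Hence $\dim B=g$ and the orbit is the whole component. Being homogeneous under a compact torus, this component is an abelian variety, and so it is the fibre of $h$. It is Lagrangian because $\sigma$ is exact.
\end{proof}

\begin{proposition}\label{product}
The cone $B$ is a vector space on which $\GG_m$ acts with weight $1$. The normalization $W$ of $T_{Hod}$ is the total space of a vector bundle on an abelian variety $A$, fitting into an exact sequence
$$0\to B\otimes\cO_A\to W\xrightarrow{\lambda}\cO_A\to0,$$
and $h$ is the projection $\tilde T=A\times B\to B$.
\end{proposition}

\begin{proof}
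\emph{Step 1.} Let $\alpha\neq0$ be a regular $k$-form of weight $j$ on the smooth locus of $B$. We claim that $j\ge k$. As $h$ is equidimensional, $\xi=\sigma^{-1}(h^*\alpha)$ is a $k$-vector field on $\tilde T$ defined outside codimension $2$. It has weight $j-k$, and on general fibres it is tangent and translation invariant.

Let $\vartheta$ be the Fubini--Study form of a locally closed projective embedding of $\tilde T$. By normality, $\xi$ pairs with ambient holomorphic $k$-forms to give holomorphic functions. So $\vartheta^k(\xi,\bar\xi)$ is locally bounded on $\tilde T$. Its average over a general fibre is, up to a constant, the squared norm $\|\xi\|_b^2$ for the invariant K\"ahler form in the class of $\vartheta$. Thus $\|\xi\|_b$ is bounded near the vertex. Since $\|\xi\|_{tb}=|t|^{j-k}\|\xi\|_b$, the claim follows.

\emph{Step 2.} By Lemma \ref{free}, $B$ is the cone of an ample line bundle $H$ on a normal projective variety $P$ of dimension $g-1$. Let $\tilde P$ be a resolution. A section of $K_{\tilde P}+jH$ gives a $g$-form of weight $j$, so there are none for $1\le j\le\dim P$. By Fujita's version of the Kobayashi--Ochiai theorem \cite[Theorem 2.2]{Fu}, a nef and big line bundle with this property is the pull-back of $\cO(1)$ by a birational morphism to projective space. So $B$ is a vector space of weight $1$. (For $g=1$ this is immediate from Lemma \ref{free}.)

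\emph{Step 3.} Let $\xi_1,\dots,\xi_g$ be the Hamiltonian vector fields of linear coordinates on $B$. Over a Zariski open subset of $B$ they are holomorphic sections of the dual of the Hodge bundle of the fibres, which is seminegative by Griffiths' curvature formula. So $\|\xi_i\|_b^2$ is plurisubharmonic. By Step 1 it is bounded, hence constant. The same formula now shows that the $\xi_i$ are flat for the Gauss--Manin connection, so the period lattice $\Lambda\subset B^*$ of the fibres is constant.

The $\xi_i$ extend to the normal variety $\tilde T$, and they are complete because $h$ is proper. So they integrate to a faithful action of $A=B^*/\Lambda$. Its stabilizers are finite, since a complex torus fixing a point acts trivially on all jets at that point. Hence the $\xi_i$ are everywhere independent, and $h$ is a submersion on $T^\circ$. Locally $\tilde T$ is the product of a piece of an orbit and a normal slice. The map from the slice to $B$ is quasi-finite and \'etale in codimension $1$, so it is \'etale by purity. Thus $h$ is smooth and $h^{-1}(0)\simeq A$.

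\emph{Step 4.} By the local triviality of $M_{Hod}$, the variety $W$ is smooth along $\lambda=0$. It is smooth everywhere because $\GG_m$ contracts it to $A$. The group $\GG_m$ fixes $A$ and acts with weight $1$ on its normal bundle. By \cite{BB}, $W$ is a vector bundle over $A$. The maps $\lambda$ and $h$ have weight $1$, so they are linear.
\end{proof}

The obstruction to a $\GG_m$-equivariant universal family over the stable locus of $W$ is a $\mu_3$-gerbe. The complement of this locus has codimension $\ge2$, so the class of the gerbe lies in $H^2(A\times B\GG_m,\mu_3)$. Its component in $H^2(B\GG_m,\mu_3)$ comes from a character, and the other component dies under multiplication by $3$ on $A$. From now on we replace $W$ by its pull-back under this isogeny. We obtain an equivariant reflexive sheaf $\cV$ on $X\times W$, with a $\lambda$-connection along $X$ and trivial determinant, which is a universal family over the stable locus.

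\begin{lemma}\label{homogeneous}
Let $b$ be general. For every $x\in X$ the bundle $\cV_x$ on $A\times\{b\}$ is semistable of degree $0$. The eigenlines $\cL_1,\cL_2,\cL_3$ on $X_b\times A$ define maps $p_i:X_b\to\Pic^0(A)$, and $p_i-p_j$ is non-constant for $i\ne j$.
\end{lemma}

\begin{proof}
The families $\cV_\MM$ and the translate of $\cV$ by $\MM$ differ by a $3$-torsion line bundle on $A$, which is trivial by continuity in $\MM$. Since $\MM$ is trivial near the finitely many points over $x$, the pair $(\cV_x,\theta_x)$ is translation invariant. So $\cV_x$ is an iterated extension of line bundles in $\Pic^0(A)$ \cite{Mu}, and its eigenlines lie in $\Pic^0(A)$. As $\omega\in\HH_b^{1,0}$ and $\omega_i\ne\omega_j$, the character $\iota_i^*\MM\otimes\iota_j^*\MM^{-1}$ varies with $\MM$. So $\cL_i\otimes\cL_j^{-1}$ induces a non-constant map $A\to\Pic(X_b)$, and therefore a non-constant map $X_b\to\Pic(A)$.
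\end{proof}

\subsection{The dimension of the component}

\begin{proposition}\label{g=1}
We have $g=1$.
\end{proposition}

\begin{proof}
Suppose that $g\ge2$. We work at the geometric generic point of $X$, with residue field $K$ and cotangent space $\Omega$.

\emph{Step 1: the eigenvalues are linear in $b$.} The eigenvalues of $\theta$ sweep out a cone $\Sigma\subset B_K\times\Omega$, finite of degree $3$ over $B_K$. The eigenlines define a rational map $p:\Sigma\dashrightarrow\Pic^0(A_K)$, which is injective on a general fibre by Lemma \ref{homogeneous}. A component of $\Sigma$ of degree $2$ is a quadric. If $\Sigma$ is irreducible, it has codimension $2$ in its linear span, because $\omega_1\wedge\omega_2\ne0$. It is then a cone over a variety of minimal degree. In both cases the component is rational, so $p$ is constant on it, which is impossible. Thus $\Sigma$ is the union of the graphs of three linear maps $\omega_i:B_K\to\Omega$. The corresponding eigenlines $\cL_i$ on $(A\times B)_K$ are pulled back from three distinct elements of $\Pic^0(A_K)$.

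Suppose that $\omega_1-\omega_j$, $j\neq1$, vanishes on a hyperplane of $B_K$. By Lemma \ref{free} this hyperplane is not defined over $\CC$; here we use $g\ge2$. So its generic point $\beta$ lies over the generic point of $B$, and $\cV$ is semistable of degree $0$ on $A\times\{\beta\}$. The $\cL_i$ map non-trivially to this bundle and are pairwise non-isomorphic of degree $0$. Hence $\cV|_{\lambda=0}=\bigoplus\cL_i$ near $A\times\{\beta\}$. It follows that the projector $e$ onto $\cL_1$ is regular on $(A\times B)_K$ outside codimension $2$.

\emph{Step 2: the projector lifts.} We claim that, outside codimension $2$, $e$ lifts uniquely to a horizontal idempotent $\hat e$ on the formal completion of $W_K$ along $\lambda=0$.

Where $\omega_1\ne\omega_2,\omega_3$, choose a coordinate vector field $v$ on $X$ with $\omega_1(v)\ne\omega_2(v),\omega_3(v)$. Then $\mathrm{ad}\,\theta(v)$ is invertible on the off-diagonal blocks. So, order by order in $\lambda$, there is a unique idempotent lift commuting with $\nabla_v$. By integrability and the same invertibility it commutes with the other coordinate derivations.

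Over the local ring of a point $\beta$ as above, the sheaves $\cL_i\otimes\cL_j^{-1}$, $i\ne j$, have no $H^0$ and no $H^1$ on $A$. So $e$ has a unique idempotent lift there. Its second fundamental form is a section of an iterated extension of these sheaves, hence zero. By uniqueness the two lifts agree and are $\GG_m$-invariant.

\emph{Step 3.} Restrict to the fibre $W_a\simeq\mathbb A_K^{g+1}$ over a general $a\in A(\CC)$, and embed the reflexive hull of $\End\cV|_{W_a}$ into a graded free module. The coordinates of $\hat e$ are power series in $\lambda$ whose coefficients are regular in codimension $1$ on $B_K$, hence polynomials. These power series are homogeneous, so they terminate. Evaluating at a general complex point with $\lambda=1$, we get a horizontal idempotent of rank $1$ on a generically finite cover of $X$. This contradicts the Zariski density of the monodromy at a general point of $T$.
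\end{proof}

\subsection{The local system on the elliptic curve}\label{arith}

We now replace $X$ by $X_b$ for some $b\neq 0$, and $T$ by a component containing its pull-back. This is again a counterexample. By Proposition \ref{g=1} it has dimension $2$, so it equals the pull-back of $T$. Hence we may assume that the eigenvalues of $\theta$ are single-valued on $X$. Let $E=\Pic^0(A)$. Lemma \ref{homogeneous} gives three maps $p_i:X\to E$ with non-constant differences. We use the notation of Subsection \ref{twisted}.

The extension in Proposition \ref{product} does not split, since $\lambda^{-1}(1)$ is analytically finite over the affine variety $T_B$. So $W\simeq W_E$. We obtain a holomorphic map $\varphi:\Char(E)\to T_B$, which is the quotient by a finite subgroup followed by the normalization map.

\begin{proposition}\label{kernel}
For $U$ small enough there is an admissible $\KK$ on $\cU$ such that $\varphi(\chi)|_U\simeq\VV_\chi(\KK)$ for general $\chi$.
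\end{proposition}

\begin{proof}
Let $K=\CC(X)$ and apply the transform of Subsection \ref{FM} to $\cV_K$. At $\lambda=1$ we get a complex of coherent $\mathcal D_{E_K}$-modules, and the derivations of $K$ act compatibly on its cohomology. At $\lambda=0$ and $b\ne0$ we have $\cV_K=\bigoplus\cL_i$, whose transform is the structure sheaf of the three cotangent fibres $T^*_{p_i}E_K$. So, away from the zero section, the characteristic cycles of the cohomology modules add up to at most $\sum_i[T^*_{p_i}E_K]$.

Consider the composition factors of these modules, for the action of $\mathcal D_{E_K}$ and of the derivations of $K$ together. After twisting by a general $\chi$, each factor has de Rham cohomology only in the middle degree, of dimension equal to the total multiplicity of cotangent fibres in its characteristic cycle. The flat bundle $\varphi(\chi)$ is built from these pieces, and it is irreducible of rank $3$. So exactly one factor $\cM$ contributes, and it has multiplicity $1$ at each $p_i$. Being simple, $\cM$ is the minimal extension of a connection on $E_K\setminus\{p_1,p_2,p_3\}$. An irregular singular point has multiplicity at least $2$. Hence this connection is regular at the $p_i$, and $\tau_i-1$ has rank $1$.

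We spread it out to an integrable connection on $\cU$ and let $\KK$ be its local system. The comparison theorem on the fibres gives $\varphi(\chi)|_U\simeq\VV_\chi(\KK)$. The same count of composition factors, applied to the perverse sheaf $j_*\KK$, allows us to take $\KK$ irreducible.
\end{proof}

The map $\chi\mapsto\VV_\chi(\KK)$ is algebraic in Betti coordinates. So $\varphi$ is algebraic, and the normalization $\tilde T_B$ is an algebraic torus isogenous to $\Char(E)$. The next argument adapts Simpson's proof that rigid local systems are arithmetic \cite[Theorem 4]{Si0}.

\begin{proposition}\label{torsion}
After twisting by a character of $\pi_1(E)$, the local system $\KK$ is quasi-unipotent at infinity and the $\phi_i$ have finite order.
\end{proposition}

\begin{proof}
Let $X$, $U$, $E$ and the $p_i$ be defined over a finitely generated field $k$, and regard $\KK$ as an $\ell$-adic local system. Each $\KK^s$ is admissible and gives an algebraic map $\varphi_s:\chi\mapsto\VV_\chi(\KK^s)$. For $\ell$-adically integral $\chi$ we have $\varphi_s(\chi^s)=\varphi(\chi)^s$.

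Choose a compact open set $O$ of integral characters, with values in a finite extension of $\QQ_\ell$, such that $\varphi(O)$ meets no other component of $M_B$. By continuity $\varphi(O)^s\subset T_B$ for all $s$ in an open subgroup of $\Gal(\bar k/k)$. The set $O^s$ is Zariski dense, and $\varphi_s$ has finite fibres on it. So $\varphi_s$ maps $\Char(E)$ dominantly to $T_B$ and lifts to the torus $\tilde T_B$. After twisting $\KK^s$ by a character, the lift is an isogeny $\alpha_s$.

We claim that $\alpha_s$ determines this twist of $\KK^s$. Suppose that $\KK_1$ and $\KK_2$ give the same isogeny. Let $\cM_1,\cM_2$ be the regular holonomic modules of $j_*\KK_1,j_*\KK_2$. Their transforms $\cF_1,\cF_2$ are vector bundles on $U\times E^\natural$ with regular connections along $U$. Outside a finite subset of $E^\natural$ their members are irreducible and isomorphic. Hence $\cF_2\simeq\cF_1\otimes\mathcal N$ for some $\mathcal N\in\Pic(E^\natural)=\Pic(A)$. By Riemann--Roch both determinants have degree $0$ along $A$, so $\deg\mathcal N=0$. By Fourier inversion $\cM_2$ is a translate of $\cM_1$ by a point of $E$. The translation permutes the $p_i$, whose differences are non-constant, so it is trivial. This proves the claim.

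There are only countably many isogenies. So the closed subgroup of $\Gal(\bar k/k)$ fixing $\KK$ up to twist has countable index, and it is open by Baire's theorem. Replacing a Frobenius element $\Phi$ by a power, we get $\KK^\Phi\simeq\KK\otimes\chi_0$. Since $\Phi-1$ is invertible on $H^1(E,\bar\QQ_\ell)$, there is an integral character $\chi_1$ with $(\Phi-1)\log\chi_1=-\log\chi_0$. Then $\Phi$ fixes $\KK\otimes\chi_1$ up to a character of finite order. So a power of $\Phi$ fixes $\KK\otimes\chi_1$, and with it the associated $\phi_i$. We conclude by Subsection \ref{galois}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{component}]
By Propositions \ref{kernel}, \ref{torsion} and \ref{RR}, the class $c_2=-\ch_2$ is torsion at a general point of $T_{DR}$. This contradicts the density of good points.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

After a finite \'etale covering of $X$ and an alteration of $S$, the family $\det(V,\nabla)$ has a cube root. So we can assume that it is trivial and that $S$ is smooth. By Lemma \ref{spread} it suffices to show that $\Delta_2(V_s)$ and $\Delta_3(V_s)$ are torsion for each $s$.

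If $V_{s_0}$ is not projectively rigid, the image of $S$ lies in a component $T$ as in Theorem \ref{component}. So $\Delta_2$ is torsion on $T$. The class $\Delta_3$ is torsion at the Zariski dense representations in $T$ by \cite[Proposition 2.21]{La}, hence on all of $T$ by Lemma \ref{spread}.

If $V_{s_0}$ is projectively rigid, all $V_s$ have the same projectivization. Write $X$ as a complex fibre of a smooth projective family $\cX\to S_0$ over $\bar\QQ$ with a section. There are finitely many rigid Zariski dense representations $\pi_1(X)\to\PGL(3,\CC)$. After a finite \'etale base change each of them extends uniquely to $\pi_1(\cX)$. So there are only finitely many $\PGL(3)$-local systems on $\cX$ that are rigid and Zariski dense on the fibres.

Conjugating their regular connections by $\mathrm{Aut}(\CC/\bar\QQ)$ shows that these are defined over $\bar\QQ$. Conjugating them as $\ell$-adic local systems shows, by Subsection \ref{galois}, that they are quasi-unipotent at infinity. After an alteration of $\cX$, the extensions of $\End V_{s_0}$ and $\mathrm{Sym}^3V_{s_0}$ are therefore unipotent at infinity, with canonical extensions defined over $\bar\QQ$. Their classes $\ch_2$ and $\ch_3$ vanish rationally by fact (a) of Subsection \ref{twisted} and the Bloch--Beilinson conjecture. Descending to $\cX$ and restricting to $X$, we see that $\Delta_2(V_{s_0})$ and $\Delta_3(V_{s_0})$ are torsion. \qed

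\section{Flat vector bundles of higher rank}

\subsection{The construction}

Let $C$ be a smooth projective curve of genus $g\ge2$ with Jacobian $J$. Fix $n\ge g$ and put $r=2g-2+n$. Let $\tilde U$ be a connected component of the space of tuples $(p_1,\dots,p_n,L)$, where the $p_i\in C$ are distinct and $L^n\simeq\cO_C(\sum p_i)$. It is finite and \'etale over the configuration space of $C$.

Let $\Gamma=\sum\Gamma_i$ be the sum of the graphs of the $p_i$. Over a dense open $U\subset\tilde U$ there is a line bundle $\cL$ on $U\times C$ with $\cL^n\simeq\cO(\Gamma)$. The associated cyclic covering gives a logarithmic connection on $\cL^{-1}$. Its local system $\KK$ has rank $1$, and its monodromy around each $\Gamma_i$ is a primitive $n$-th root of unity $\zeta$. For a character $\chi$ of $\pi_1(C)$ let $V_\chi$ be the regular flat bundle of rank $r$ on $U$ with fibres
$$H^1\bigl(C\setminus\{p_1,\dots,p_n\},\KK\otimes\chi\bigr).$$

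\begin{lemma}\label{local}
The bundle $V_\chi$ is quasi-unipotent at infinity. Its local monodromy along an arc is finite unless all $n$ points $p_i$ have the same limit.
\end{lemma}

\begin{proof}
After a finite base change the cyclic coverings have semistable reduction over the arc, compatibly with the map to $C$. The monodromy is then given by the Picard--Lefschetz formula with coefficients in $\chi$. The vanishing cycles lie over loops enclosing a set $I$ of colliding points. The holonomy of $\KK\otimes\chi$ along such a loop is $\zeta^{|I|}$, so the loop does not contribute if $|I|<n$.
\end{proof}

\subsection{Geometric monodromy groups}

\begin{lemma}\label{monodromy}
For very general $\chi$ the geometric monodromy group of $V_\chi$ contains $\SL(r,\CC)$. The projective monodromy representation varies with $\chi$.
\end{lemma}

\begin{proof}
We work with the dual space $H=H_1(C\setminus\{p_i\},\LL)$, where $\LL=(\KK\otimes\chi)^{-1}$. The finite index subgroup $\pi_1(\tilde U)$ of the pure braid group acts projectively on $H$. As $\zeta\ne1$, the space $H$ is also the Borel--Moore homology.

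Retract $C\setminus\{p_2,\dots,p_n\}$ onto a wedge of $r$ simple loops $\gamma_a$ based at $p_1$. We take the $2g$ standard loops and $n-2$ loops parallel to the first one, so that all are non-separating. The complement of the wedge is a union of punctured discs, which are acyclic for $\LL$. So the open arcs $\gamma_a\setminus\{p_1\}$ give a basis $v_a$ of $H$. Likewise they give a basis $v_a^*$ of the homology of $\LL^{-1}$, which is dual to $H$ under the intersection pairing.

A tubular neighbourhood of $\gamma_a$ with $p_1$ removed is a pair of pants. The holonomies along its two outer circles are $\mu_a$ and $\zeta\mu_a$, where $\mu_a$ is $\chi(\gamma_a)^{-1}$ times a root of unity. For very general $\chi$ they have infinite order. Then $H$ is the direct sum of the homology of the pants, which is $\CC v_a$, and that of the complement, which is the orthogonal of $v_a^*$. Let $e_a$ be the projector onto $\CC v_a$. For sufficiently divisible $m$, pushing $p_1$ around $\gamma_a$ $m$ times gives an element of $\pi_1(\tilde U)$. Up to a scalar it acts by $\mu_a^{\pm m}$ on $\CC v_a$ and by $1$ on the other summand. This proves the second assertion. It also shows that the Lie algebra $\mathfrak g$ of the monodromy group, enlarged by the scalars, contains every $e_a$.

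To compute $\langle v_a,v_b^*\rangle$, replace the two ends of $v_a$ by small circles around $p_1$ with coefficients $\pm(\zeta^{\pm1}-1)^{-1}$. The result is a linear combination of $1$, $\mu_a$, $\mu_b^{-1}$ and $\mu_a\mu_b^{-1}$ with non-zero coefficients independent of $\chi$. So it is non-zero for general $\chi$ whenever $\gamma_a$ and $\gamma_b$ are independent in $H_1(C)$. Such pairs form a connected graph on the set of loops.

A non-zero $\mathfrak g$-stable subspace is not killed by all $e_a$. So it contains some $v_a$, and then all of them. Thus $\mathfrak g$ is irreducible and contains a projector of rank $1$. By Kostant's theorem \cite[Theorem 1.1]{Ka}, $\mathfrak g=\mathfrak{gl}(H)$.
\end{proof}

\subsection{Chern classes in the Chow ring}

Fix a base point of $C$ and let $u=\sum p_i:U\to J$. Let $l\in\Pic^0(C)=\Pic^0(J)$ be the class of the line bundle underlying $\chi$.

\begin{lemma}\label{chern}
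In $\CH^*(U)_\QQ$ we have $\ch(V_\chi)=r+u^*l$. Hence $\Delta_i(V_\chi)=(i-1)!\,(u^*l)^i$ for all $i\geq 1$.
\end{lemma}

\begin{proof}
Let $\pi:U\times C\to U$ be the projection and $w=K_C+\Gamma$. The bundle $V_\chi$ is the only cohomology of the relative logarithmic de Rham complex of a line bundle with first Chern class $l-\Gamma/n$. Since $w\cdot\Gamma=0$, Riemann--Roch gives
$$\ch(V_\chi)=\pi_*(e^l\cdot w)=2g-2+\sum_ip_i^*(1+l)=r+u^*l.$$
The formula for $\Delta_i$ follows by expanding $\log(1+u^*l/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In the quasi-projective case take $g=\lfloor(r+2)/3\rfloor$ and $n=r-2g+2\ge g$, and set $X^\circ=U$. Then $u:X^\circ\to J$ is dominant.

In the projective case take $g=\lfloor(r+1)/3\rfloor$ and $n=r-2g+2\ge g+1$. The map
$$C^n\to J^{n-1},\qquad(p_i)\mapsto(p_2-p_1,\dots,p_n-p_1),$$
is generically finite and contracts the small diagonal to a point. Let $D\subset C^n$ be the preimage of a general hyperplane section of $J^{n-1}$. It misses the small diagonal. It meets a general fibre of the sum map $C^n\to J$, because this fibre has positive dimension and is not contracted. Let $X^\circ$ be the preimage of $D$ in $U$. By Bertini's theorem and \cite[Theorem 1.1]{FL}, it is smooth and irreducible, and $\pi_1(X^\circ)\to\pi_1(U)$ is onto. Again $u:X^\circ\to J$ is dominant.

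In both cases we claim that $(u^*l)^g$ has infinite order in $\CH^g(X^\circ)$ for very general $l$. This is the classical argument of Mumford and Bloch \cite{Bl}. Let $\bar X$ be a smooth compactification of $X^\circ$, let $\hat J=\Pic^0(J)$, and let $z$ be the $g$-th power of the Poincar\'e class, pulled back to $\bar X\times\hat J$. If the claim fails, then by Lemma \ref{spread} a multiple of $z$ is supported on $(D_1\times\hat J)\cup(\bar X\times D_2)$ for some divisors $D_1$ and $D_2$. Such a correspondence induces the zero map $H^{g,0}(\hat J)\to H^{g,0}(\bar X)$. But $z$ induces the Fourier isomorphism $H^{g,0}(\hat J)\simeq H^{g,0}(J)$ followed by $u^*$, which is injective. This proves the claim.

Choose $\chi$ very general. By Lemma \ref{chern} every product of the $\Delta_i(V_\chi)$ of degree at most $g$ has infinite order on $X^\circ$. Together with Lemmas \ref{local} and \ref{monodromy} this settles the quasi-projective case.

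In the projective case all local monodromies on $X^\circ$ are finite by Lemma \ref{local}. By Selberg's lemma they become trivial on a finite \'etale covering of $X^\circ$, and by continuity this holds for all characters at once. So the $V_\chi$ extend to flat bundles on a smooth projective compactification $X$ of this covering. Passing to $X$ preserves the identity component of the monodromy group, the non-rigidity, and the infinite order of our classes.
\end{proof}

\end{document}
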